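\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[numbers]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\MMS}{\textnormal{MMS}}
\newcommand{\APS}{\textnormal{APS}}

\title{Exact Fair Shares under Personalized Valuations:\\
Two Values Suffice, Three Do Not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang recently proved that exact maximin share (MMS) allocations exist when each agent uses only two item values, provided that entitlements are equal and the items are all goods or all chores. We remove both provisos. For personalized bivalued valuations with arbitrary signs and arbitrary entitlements, every agent can be given her full AnyPrice share (APS), in polynomial time. We then show that two values is the limit. For every $n\geq6$, there are $n$-agent instances of goods, and of chores, with only three types of items and no MMS allocation. For the APS, three values fail for every $n\geq3$, which is the whole possible range. The positive result comes from one greedy choice of bundle sizes, after which only one agent has to be rounded. The negative results use gaps in the set of attainable bundle values.
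\end{abstract}

\section{Introduction}
\label{sec:intro}

A share-based fairness notion assigns each agent a target that depends only on her own valuation and entitlement. For indivisible items and $n$ equally entitled agents, the standard target is the maximin share (MMS) of \citet{budish}: the value of the worst bundle in the agent's best partition into $n$ bundles. For unequal entitlements, \citet{bef} introduced the AnyPrice share (APS), which is at least the MMS when entitlements are equal. With additive valuations, neither target can always be met, whether the items are goods \citep{kpw} or chores \citep{arsw}. When goods and chores occur together (\emph{mixed manna}), not even a positive fraction of the MMS can be guaranteed \citep{kmt}.

These obstacles disappear if preferences are coarse enough. Call an instance \emph{personalized $d$-valued} if each agent uses at most $d$ distinct item values, which may differ from those of the other agents. For $d=2$, \citet{feige} proved that MMS allocations exist when all agents use the same pair of values, and \citet{eps} proved it when the ratio in each pair is an integer. \citet{zhang} then handled arbitrary pairs, with one theorem for goods and one for chores.

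Two later papers go beyond Zhang's theorems. \citet{ctgw} obtain a stronger notion, epistemic groupwise MMS, for personalized bivalued goods. \citet{cwz}, working independently of Zhang, cover mixed manna with two item types, one a good for everybody and the other a chore for everybody. Both assume equal entitlements. For more than two values, existence is known for particular value sets, such as $\{0,1,2\}$ \citep{amns} and $\{0,1,d,d+1\}$ \citep{teh}. To our knowledge, it was open whether it holds for all personalized $3$-valued instances, or even for all instances with three item types.

We extend the bivalued theorem to all signs and entitlements, and we show that it cannot be extended to three values.

\begin{center}
\setlength{\fboxsep}{8pt}%
\fbox{\begin{minipage}{0.9\linewidth}
\textbf{Main result.}
With two values per agent, an exact APS allocation can be found in polynomial time, whatever the signs of the values and whatever the entitlements. With three values per agent, even an exact MMS allocation may fail to exist, both for goods and for chores.
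\end{minipage}}
\end{center}

\subsection{Technical Highlights}

\paragraph{Bundle sizes as variables.}
\citet{zhang} fixes the number of preferred items that an agent receives and asks how large her bundle has to be. We exchange the two roles: we fix the size of her bundle and ask how many of its items have to be preferred. Once the size is fixed, more preferred items are always better. Goods, chores and mixed manna therefore become the same problem.

\paragraph{One inequality and one rounding.}
We take three ingredients from \citet{zhang}: a prefix condition for handing out preferred items, a lower convex envelope, and the weights $1/\theta_i$, where $\theta_i$ is the number of items that agent $i$ prefers. In our variables, the weights define a separable convex objective, and the only constraint linking the agents is that the sizes sum to the number of items. The classical greedy method of marginal allocation \citep{fox} solves this problem and leaves all but one agent at a vertex of her envelope. Since the supplies are integers, rounding one agent does no harm. We do not need Zhang's $n$ worlds, transportation polytope or flow rounding, and nothing in the argument requires equal entitlements.

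\paragraph{Gaps above the share.}
Like earlier counterexamples \citep{kpw,fst}, ours perturbs a valuation that has few equal partitions. The new point is how to make the equal partition rigid with only three item types. We choose the values so that no bundle is worth slightly more than the share. The perturbed agents accept some bundles worth slightly less than the share, but the amount they give up is too small to be added to any other bundle. This use of unattainable values is borrowed from cutting-stock instances with three sizes that violate the round-up property \citep{fieldhouse}.

\subsection{Other Related Work}

\paragraph{Equal entitlements.}
Exact MMS allocations also exist for weakly lexicographic valuations \citep{eps}, for lexicographic extensions of several few-valued classes \citep{teh}, and for factored chores \citep{ghs}. For mixed manna with few items, see \citet{hsu}. \citet{ki} extend Feige's theorem for a common pair of values to quotas on bundle sizes; Corollary~\ref{cor:quotas} allows personalized pairs and personalized quotas. For identical agents, the lattice geometry of two item types goes back to \citet{mss}.

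\paragraph{The AnyPrice share.}
\citet{bef} define the APS for goods, chores and mixed manna. They show that it can be met for two agents, and that it can exceed the MMS. Further instances with identical valuations and no APS allocation appear in \citet{eg}. The point of Theorem~\ref{thm:aps-no} below is that three values are already enough.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:overview} reduces the bivalued case to a choice of bundle sizes, Section~\ref{sec:envelope} introduces the envelopes, and Section~\ref{sec:greedy} chooses the sizes and proves the following theorem.

\begin{theorem}
\label{thm:main}
Every personalized bivalued instance, with values of arbitrary signs and with arbitrary entitlements, has an APS allocation, and one can be computed in polynomial time. If entitlements are equal, it is also an MMS allocation.
\end{theorem}

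Sections~\ref{sec:mms-no} and~\ref{sec:aps-no} turn to three values.

\begin{theorem}
\label{thm:mms-no}
For every $n\geq6$, there is an instance of goods, and also an instance of chores, with $n$ agents and three item types that has no MMS allocation. In each instance there are only two different valuations, and they differ on only one item type.
\end{theorem}

\begin{theorem}
\label{thm:aps-no}
For every $n\geq3$, there is an instance of goods, and also an instance of chores, with $n$ equally entitled agents and one common $3$-valued valuation that has no APS allocation.
\end{theorem}

Together with the two-agent case, recalled in Section~\ref{sec:prelim}, these theorems give the following classification.

\begin{corollary}
\label{cor:classification}
Every personalized $d$-valued instance with $n$ agents has an APS allocation if and only if $d\leq2$ or $n\leq2$. For $n\geq6$, every such instance has an MMS allocation if and only if $d\leq2$. Both statements remain true when restricted to goods or to chores.
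\end{corollary}

We do not settle the MMS with three values for $n\in\{3,4,5\}$; see Section~\ref{sec:open}.

\section{Preliminaries}
\label{sec:prelim}

The agents are $[n]=\{1,\ldots,n\}$ and the items are $[m]$. Agent $i$ has an additive valuation $v_i(S)=\sum_{j\in S}v_{ij}$ and an entitlement $e_i>0$, where $\sum_ie_i=1$. Values may have either sign. A chore of cost $c$ has value $-c$, so every agent wants to maximize her value. For algorithmic statements, all numbers are rationals written in binary. An \emph{allocation} $(A_1,\ldots,A_n)$ is a partition of $[m]$ into $n$ possibly empty bundles. Two items have the same \emph{type} if each agent values them equally. An instance with three item types is personalized $3$-valued.

\paragraph{Shares.}
The maximin share of agent $i$ is
\[
\MMS_i=\max_{(A_1,\ldots,A_n)}\ \min_{c\in[n]}v_i(A_c).
\]
An \emph{$e$-lottery} is a probability distribution over bundles under which every item is included with probability exactly $e$. The AnyPrice share $\APS_i$ is the largest $\tau$ for which some $e_i$-lottery is supported on bundles $S$ with $v_i(S)\geq\tau$. This is the definition for mixed manna in \citet[Appendix~F]{bef}; for goods it agrees with their definition through prices. An \emph{MMS allocation} satisfies $v_i(A_i)\geq\MMS_i$ for all $i$, and an \emph{APS allocation} satisfies $v_i(A_i)\geq\APS_i$ for all $i$.

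We recall three standard facts. First, a uniformly random bundle of a partition is a $(1/n)$-lottery, so $\APS_i\geq\MMS_i$ when $e_i=1/n$. Second, taking expectations gives $\APS_i\leq e_iv_i([m])$. Third, APS allocations exist for $n\leq2$. For $n=2$, draw $S$ from agent 1's optimal lottery. Its complement has expected value $e_2v_2([m])\geq\APS_2$ to agent 2, so some outcome satisfies both agents.

\paragraph{Two values.}
In a personalized bivalued instance, agent $i$ has two values $a_i<b_i$ and a set $H_i$ of \emph{preferred} items. She values the items in $H_i$ at $b_i$ and all other items at $a_i$. We write $\theta_i=|H_i|$ and index the agents so that $\theta_1\leq\cdots\leq\theta_n$. Then
\begin{equation}
\label{eq:value}
v_i(S)=a_i|S|+(b_i-a_i)\,|S\cap H_i|.
\end{equation}
The coefficient $b_i-a_i$ is positive whatever the signs of $a_i$ and $b_i$. The sets $H_i$ are arbitrary, so an item may be a good for one agent and a chore for another.

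\section{Proof Overview for Two Values}
\label{sec:overview}

\paragraph{Acceptance regions.}
We use only two features of the condition $v_i(S)\geq\tau$. An \emph{acceptance region} is a set $K_i\subseteq\mathbb R^2$ that is convex and \emph{upward closed}, meaning that $(k,r)\in K_i$ and $r'\geq r$ imply $(k,r')\in K_i$. A bundle $S$ is \emph{acceptable} to agent $i$ if $(|S|,|S\cap H_i|)\in K_i$. By \eqref{eq:value}, the condition $v_i(S)\geq\tau$ corresponds to the acceptance region
\begin{equation}
\label{eq:halfplane}
K_i(\tau)=\{(k,r):a_ik+(b_i-a_i)r\geq\tau\}.
\end{equation}
We prove the following more general statement.

\begin{theorem}
\label{thm:general}
Let each agent $i$ have a set $H_i\subseteq[m]$, an acceptance region $K_i$, and an $e_i$-lottery supported on bundles acceptable to her, where $\sum_ie_i=1$. Then some allocation gives every agent a bundle acceptable to her.
\end{theorem}

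\paragraph{Sizes and quotas.}
The \emph{options} of agent $i$ are the points of
\[
T_i=\bigl\{(k,r)\in K_i\cap\mathbb Z^2:\ k\leq m,\ \ 0\leq r\leq\min\{k,\theta_i\}\bigr\}.
\]
We call $k$ the size and $r$ the quota of the option. If $(k,r)\in T_i$, then every bundle with exactly $k$ items, at least $r$ of them preferred, is acceptable, because $K_i$ is upward closed. The next lemma is a version of Zhang's implementability condition. It does not require the sets $H_i$ to be nested.

\begin{lemma}
\label{lem:implement}
Suppose that options $(k_i,r_i)\in T_i$ satisfy
\[
\sum_{i=1}^nk_i=m
\qquad\text{and}\qquad
\sum_{i=1}^jr_i\leq\theta_j\quad\text{for every }j\in[n].
\]
Then an allocation in which every agent receives an acceptable bundle can be found in polynomial time.
\end{lemma}

\begin{proof}
For $j=1,\ldots,n$, let agent $j$ take $r_j$ unallocated items from $H_j$. This is possible because the earlier agents have taken only $\sum_{i<j}r_i\leq\theta_j-r_j$ items. Exactly $\sum_i(k_i-r_i)$ items then remain, and each term of this sum is nonnegative. Give any $k_i-r_i$ of them to agent $i$. She now holds exactly $k_i$ items, at least $r_i$ of which are preferred.
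\end{proof}

It remains to choose the options. We replace each agent's least quota, as a function of her size, by its convex envelope $g_i$. Her lottery shows that the fractional size $e_im$ needs at most an $e_i$ fraction of her preferred items. We then find integral sizes for which the required fractions still sum to at most $1$, and for which at most one of the relaxed quotas is not an integer. These two properties imply all the prefix inequalities of Lemma~\ref{lem:implement}.

\section{The Lower Convex Envelope of Quotas}
\label{sec:envelope}

Assume that $T_i$ is nonempty, and let $Q_i$ be its convex hull. The projection of $Q_i$ on the first coordinate is an interval $[\alpha_i,\beta_i]$. For $x$ in this interval, define
\[
g_i(x)=\min\{y:(x,y)\in Q_i\}.
\]
The function $g_i$ is nonnegative, convex and piecewise linear. Its \emph{breakpoints} are $\alpha_i$, $\beta_i$, and the points where its slope changes.

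\begin{lemma}
\label{lem:envelope}
The following hold for every agent $i$ with $T_i\neq\emptyset$.
\begin{enumerate}
\item[(i)] If $x$ is a breakpoint of $g_i$, then $x$ and $g_i(x)$ are integers.
\item[(ii)] If $k\in[\alpha_i,\beta_i]$ is an integer, then $(k,\lceil g_i(k)\rceil)\in T_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a breakpoint, $(x,g_i(x))$ is a vertex of $Q_i$, so it belongs to $T_i$. This proves (i).

For (ii), the set $K_i$ and the set $\{(x,y):x\leq m,\ 0\leq y\leq\min\{x,\theta_i\}\}$ are both convex and both contain $T_i$. Hence both contain $(k,g_i(k))\in Q_i$. Rounding the second coordinate up keeps the point in $K_i$, which is upward closed. It also keeps the point in the second set, because $\min\{k,\theta_i\}$ is an integer.
\end{proof}

The next lemma is the only place where the lotteries are used.

\begin{lemma}
\label{lem:proportional}
If agent $i$ has an $e_i$-lottery supported on acceptable bundles, then
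\begin{equation}
\label{eq:test}
T_i\neq\emptyset,\qquad \alpha_i\leq e_im\leq\beta_i,\qquad g_i(e_im)\leq e_i\theta_i.
\end{equation}
\end{lemma}

\begin{proof}
For every bundle $S$ in the support, $(|S|,|S\cap H_i|)\in T_i$. The expectation of this point is $(e_im,e_i\theta_i)$, which therefore lies in $Q_i$.
\end{proof}

\section{A Greedy Solution with One Rounded Agent}
\label{sec:greedy}

In the next two lemmas, we assume that every agent satisfies \eqref{eq:test}. Put $\bar\theta_i=\max\{\theta_i,1\}$ and $\varphi_i=g_i/\bar\theta_i$. Then
\begin{equation}
\label{eq:budget}
\sum_{i=1}^n\varphi_i(e_im)\leq\sum_{i=1}^ne_i=1.
\end{equation}

\begin{lemma}
\label{lem:greedy}
Given the sets $T_i$, one can find in polynomial time integers $k_i\in[\alpha_i,\beta_i]$ such that
\begin{enumerate}
\item[(i)] $\sum_ik_i=m$;
\item[(ii)] $g_i(k_i)$ is an integer for all but at most one agent $i$;
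\item[(iii)] $\sum_i\varphi_i(k_i)\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:test}, we have $\sum_i\alpha_i\leq m\leq\sum_i\beta_i$. If $\sum_i\alpha_i=m$, then $\alpha_i=e_im$ for every $i$. The choice $k_i=\alpha_i$ then works, by Lemma~\ref{lem:envelope}(i) and \eqref{eq:budget}. So assume that $\sum_i\alpha_i<m$.

Cut each interval $[\alpha_i,\beta_i]$ into segments at the breakpoints of $g_i$. List the segments of all agents in nondecreasing order of the slope of the corresponding $\varphi_i$. By convexity, the segments of any one agent appear from left to right.

Start with $k_i=\alpha_i$ for every $i$ and go through the list. For each segment, move its owner's $k_i$ from the left end towards the right end, and stop the whole process as soon as $\sum_ik_i=m$. This gives (i). All breakpoints and $m$ are integers, so every final $k_i$ is an integer. Only the last segment used can be partly traversed. Hence all but at most one of the $k_i$ are breakpoints, and Lemma~\ref{lem:envelope}(i) gives (ii).

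Let $\lambda$ be the slope of the last segment used. For every agent $i$, the slopes of $\varphi_i$ are at most $\lambda$ to the left of $k_i$ and at least $\lambda$ to the right of $k_i$. Therefore
\[
\varphi_i(x)\geq\varphi_i(k_i)+\lambda(x-k_i)
\qquad\text{for all }x\in[\alpha_i,\beta_i].
\]
Take $x=e_im$ and sum over $i$. The terms involving $\lambda$ cancel, since $\sum_ie_im=m=\sum_ik_i$. Now (iii) follows from \eqref{eq:budget}. There are at most $nm$ segments, so the procedure takes polynomial time.
\end{proof}

\begin{lemma}
\label{lem:prefix}
Let the $k_i$ be as in Lemma~\ref{lem:greedy}, and put $r_i=\lceil g_i(k_i)\rceil$. Then $\sum_{i=1}^jr_i\leq\theta_j$ for every $j\in[n]$.
\end{lemma}

\begin{proof}
If $\theta_j=0$, then $\theta_i=0$ and hence $r_i=0$ for all $i\leq j$. Otherwise $\bar\theta_i\leq\theta_j$ for all $i\leq j$. As every $\varphi_i$ is nonnegative, Lemma~\ref{lem:greedy}(iii) gives
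\[
\sum_{i=1}^jg_i(k_i)=\sum_{i=1}^j\bar\theta_i\,\varphi_i(k_i)
\leq\theta_j\sum_{i=1}^n\varphi_i(k_i)\leq\theta_j.
\]
At most one term on the left is not an integer, so
\[
\sum_{i=1}^jr_i=\Bigl\lceil\sum_{i=1}^jg_i(k_i)\Bigr\rceil\leq\theta_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:proportional}, every agent satisfies \eqref{eq:test}. Choose $k_i$ and $r_i$ as in Lemmas~\ref{lem:greedy} and~\ref{lem:prefix}. By Lemma~\ref{lem:envelope}(ii), $(k_i,r_i)\in T_i$. Lemma~\ref{lem:implement} then gives the allocation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence follows from Theorem~\ref{thm:general} with the regions $K_i(\APS_i)$ of \eqref{eq:halfplane}. The statement about the MMS follows from $\APS_i\geq\MMS_i$.

For the algorithm, note that $\APS_i$ is the value of some bundle. It is therefore one of the at most $(m+1)^2$ numbers $a_ik+(b_i-a_i)r$ with integers $0\leq r\leq k\leq m$. For each such number $\tau$, list the options for $K_i(\tau)$, compute their convex hull, and test \eqref{eq:test}. Let $\tau_i$ be the largest number that passes the test. By Lemma~\ref{lem:proportional}, $\tau_i$ exists and is at least $\APS_i$. The regions $K_i(\tau_i)$ satisfy \eqref{eq:test}, which is all that Lemmas~\ref{lem:greedy} and~\ref{lem:prefix} require. With Lemma~\ref{lem:implement}, we obtain in polynomial time an allocation with $v_i(A_i)\geq\tau_i$ for every $i$.
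\end{proof}

Applied to $n$ identical agents, Theorem~\ref{thm:main} shows that $\APS_i=\MMS_i$ for bivalued valuations when $e_i=1/n$. Its gain over \citet{zhang} thus lies in the signs and the entitlements. Theorem~\ref{thm:general} also covers constraints on bundle sizes and some nonadditive valuations, such as a bivalued valuation with a cap or with a convex cost for the number of items.

\begin{corollary}
\label{cor:quotas}
Let $v_i(S)=u_i(|S|,|S\cap H_i|)$, where $u_i:\mathbb R^2\to\mathbb R$ is quasiconcave and nondecreasing in its second argument. Let $L_i\leq e_im\leq U_i$ be integers, and define $\APS_i$ using only lotteries over bundles with $L_i\leq|S|\leq U_i$. Then some allocation satisfies $L_i\leq|A_i|\leq U_i$ and $v_i(A_i)\geq\APS_i$ for every $i$.
\end{corollary}

\begin{proof}
A suitable mixture of uniformly random bundles of sizes $\lfloor e_im\rfloor$ and $\lceil e_im\rceil$ is an admissible $e_i$-lottery, so $\APS_i$ is defined. The set $\{(k,r):L_i\leq k\leq U_i,\ u_i(k,r)\geq\APS_i\}$ is convex and upward closed. Apply Theorem~\ref{thm:general}.
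\end{proof}

\section{No Exact MMS Allocation with Three Item Types}
\label{sec:mms-no}

In this section and the next, we write a bundle as a triple $(x,y,z)$ that counts its items of the three types. We first give a small instance and then the general construction, which does not depend on it.

\paragraph{A small instance.}
There are six agents, and there are $10$, $21$ and $36$ goods of the three types. Put $w=252x+180y+35z$. Two agents value a bundle at $w$, and the other four value it at $w+y$.

Let $\mathcal P$ be the partition into two bundles $(5,0,0)$, three bundles $(0,7,0)$ and one bundle $(0,0,36)$. Each of these has $w=1260$, so the first two agents have MMS at least $1260$. The partition into five bundles $(2,4,1)$ and one bundle $(0,1,31)$ shows that the other four have MMS at least $1263$.

Suppose that an MMS allocation exists. A bundle with $w\leq1258$ and $w+y\geq1263$ would have $y\in\{5,6\}$ and $w-180y\in\{358,177,178\}$. This is impossible, because $7$ divides $w-180y$. So every allocated bundle has $w\geq1259$, and two have $w\geq1260$. Since the total is $6\cdot1260$, every bundle has $w\leq1264$.

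Reducing modulo $5$ and $7$, the values $w=1261,1262,1263,1264$ would require $(x,y)\geq(3,3),(1,6),(4,2),(2,5)$, respectively. Each of these already gives $w>1264$. Hence every bundle has $w\leq1260$, and so exactly $w=1260$. This forces $5\mid x$ and $7\mid y$, so the allocation is $\mathcal P$. But only three bundles of $\mathcal P$ have $w+y\geq1263$, and four are needed.

\paragraph{The general construction.}
Fix $n\geq6$. Let $\sigma=1$ for goods and $\sigma=-1$ for chores, and put
\[
t=2n-3,\qquad s=3n-5,\qquad D=st,\qquad q=D+\sigma.
\]
Then $3t=2s+1$. In particular, $s$ and $t$ are coprime. Also $9\leq t<s<2t$ and $s\geq13$. There are two \emph{plain} agents and $n-2$ \emph{perturbed} agents. The items are listed below. Their lengths are used only in the analysis.

\begin{center}
\begin{tabular}{lcccc}
\toprule
type & number & length & plain value & perturbed value\\
\midrule
large & $2t$ & $s$ & $\sigma qs$ & $\sigma qs$\\
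medium & $(n-3)s$ & $t$ & $\sigma qt$ & $\sigma qt+\frac12$\\
small & $q$ & $1$ & $\sigma D$ & $\sigma D$\\
\bottomrule
\end{tabular}
\end{center}

All values have the sign of $\sigma$. A bundle with $x$ large, $y$ medium and $z$ small items has length $sx+ty+z$. Define its \emph{level} as the integer
\[
\ell=\sigma(sx+ty+z-D).
\]
The total length is $nD+\sigma$, so the levels of the $n$ bundles in any allocation sum to $1$. The \emph{surplus} of a bundle for an agent is its value minus $\sigma qD$. Using $D=q-\sigma$, we find that the surplus is
\begin{equation}
\label{eq:surplus}
q\ell-z\quad\text{for a plain agent,}
\qquad
q\ell-z+\tfrac y2\quad\text{for a perturbed agent.}
\end{equation}
Put $\delta=(s-10)/2$, which is positive.

\begin{lemma}
\label{lem:shares}
In an MMS allocation, each plain agent has surplus at least $0$ and each perturbed agent has surplus at least $\delta$.
\end{lemma}

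\begin{proof}
Let $\mathcal P$ be the partition into two bundles $(t,0,0)$, $n-3$ bundles $(0,s,0)$, and one bundle $(0,0,q)$. The last bundle has level $1$ and the others have level $0$. By \eqref{eq:surplus}, all of them have plain surplus $0$.

For the perturbed agents, use the following $n$ bundles. Their levels follow from $3t=2s+1$.
\begin{center}
\begin{tabular}{cccc}
\toprule
copies & bundle & level & perturbed surplus\\
\midrule
$n-2$ & $(4,\ s-6,\ 2)$ & $0$ & $(s-10)/2$\\
$1$ & $(2,\ s-3,\ 1)$ & $0$ & $(s-5)/2$\\
$1$ & $(0,\ 1,\ q-t)$ & $1$ & $t+1/2$\\
\bottomrule
\end{tabular}
\end{center}
They contain $4n-6=2t$ large items, $(n-1)s-(6n-10)=(n-3)s$ medium items, and $(2n-3)+q-t=q$ small items. So they form a partition, and each has surplus at least $\delta$.
\end{proof}

\begin{lemma}
\label{lem:levels}
Suppose that a bundle has surplus at least $0$ for a plain agent, or at least $\delta$ for a perturbed agent. Then its level is nonnegative. If its level is $0$, then it contains no small item in the first case and at most two small items in the second.
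\end{lemma}

\begin{proof}
Suppose that $\ell\leq-1$. The length is at most $D+|\ell|$, so $y\leq s+|\ell|\leq(s+1)|\ell|$. Both expressions in \eqref{eq:surplus} are then at most $\bigl(\frac{s+1}2-q\bigr)|\ell|$. This is negative, because $q\geq9s-1$.

Now let $\ell=0$. The plain surplus is $-z$, which settles the first case. In the second case, assume that $z\geq1$ and put $p=s-y$. The conditions on the level and the surplus read
\[
sx+z=tp
\qquad\text{and}\qquad
2z+p\leq10.
\]
The equation gives $p\geq1$, and the inequality then gives $z\leq4$ and $p\leq8$. Multiplying the equation by $3$ and using $3t\equiv1\pmod s$, we get $3z\equiv p\pmod s$. Both sides lie between $1$ and $12$, and $s\geq13$, so $p=3z$. Hence $5z\leq10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mms-no}]
Suppose that the instance has an MMS allocation. By Lemmas~\ref{lem:shares} and~\ref{lem:levels}, all its levels are nonnegative. They sum to $1$, so one bundle $B$ has level $1$ and the others have level $0$.

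Let $Z$ be the number of small items outside $B$. By Lemma~\ref{lem:levels},
\[
Z\leq2(n-2)<t.
\]
The bundle $B$ has length $D+\sigma=q$ and contains $q-Z$ small items. Its large and medium items therefore have total length $Z$. Each such item has length at least $t$, so $Z=0$ and $B=(0,0,q)$.

Every other bundle now satisfies $sx+ty=st$. As $s$ and $t$ are coprime, it is $(t,0,0)$ or $(0,s,0)$. The allocation is thus the partition $\mathcal P$ from Lemma~\ref{lem:shares}. The three bundles of $\mathcal P$ without medium items have perturbed surplus $0<\delta$, so they must all go to plain agents. There are only two plain agents, a contradiction.
\end{proof}

\section{No Exact APS Allocation for Three or More Agents}
\label{sec:aps-no}

Identical agents always have an MMS allocation. For the APS, a single unattainable value is enough to rule out existence.

\begin{proof}[Proof of Theorem~\ref{thm:aps-no}]
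Fix $n\geq3$ and give every agent entitlement $1/n$. The table describes one instance of goods and one of chores, together with four bundles in each.
\begin{center}
\begin{tabular}{lcc}
\toprule
& goods & chores\\
\midrule
item values & $(27,\ 21,\ 70)$ & $(-36,\ -15,\ -65)$\\
numbers of items & $(7n-8,\ n+7,\ n+1)$ & $(5n-6,\ n+10,\ n+1)$\\
target $\tau$ & $280$ & $-260$\\
\midrule
$B_1$, of value $\tau$ & $(7,1,1)$ & $(5,1,1)$\\
$B_2$, of value $\tau$ & $(0,10,1)$ & $(0,13,1)$\\
$B_3$, of value $\tau$ & $(0,0,4)$ & $(0,0,4)$\\
$B_4$, of value $\tau+2$ & $(5,7,0)$ & $(3,10,0)$\\
\bottomrule
\end{tabular}
\end{center}
Since $n\geq3$, each of the four bundles can be formed from the available items. In both instances, the vector of numbers of items equals
\begin{equation}
\label{eq:mixture}
\bigl(n-\tfrac32\bigr)B_1+\tfrac12B_2+\tfrac12B_3+\tfrac12B_4.
\end{equation}
The coefficients sum to $n$. Choose one of the four triples with probability equal to its coefficient divided by $n$, and then choose the items of each type uniformly at random. This is a $(1/n)$-lottery, so every agent has APS at least $\tau$.

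By \eqref{eq:mixture}, the total value is $n\tau+1$. All values are integers, so an APS allocation would contain a bundle of value exactly $\tau+1$. There is no such bundle. For goods, the equation $27x+21y+70z=281$ forces $x\equiv6\pmod7$ and $z\equiv2\pmod3$, and then its left side is at least $302$. For chores, the equation $36x+15y+65z=259$ forces $x\equiv4\pmod5$ and $z\equiv2\pmod3$, and then its left side is at least $274$.
\end{proof}

\section{Remaining Cases}
\label{sec:open}

The classification in Corollary~\ref{cor:classification} is complete for the APS. For the MMS, we leave two questions open. First, we do not know whether personalized $3$-valued instances with three, four or five agents always have an MMS allocation. Second, the instances of Theorem~\ref{thm:mms-no} use four numbers in total. Thus, when all agents draw their values from one common set, two numbers guarantee existence and four do not, and the case of three numbers is undecided.

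\begin{thebibliography}{99}

\bibitem[Amanatidis et~al.(2017)]{amns}
G.~Amanatidis, E.~Markakis, A.~Nikzad, and A.~Saberi.
Approximation algorithms for computing maximin share allocations.
\emph{ACM Transactions on Algorithms}, 13(4), 2017.

\bibitem[Aziz et~al.(2017)]{arsw}
H.~Aziz, G.~Rauchecker, G.~Schryen, and T.~Walsh.
Algorithms for max-min share fair allocation of indivisible chores.
In \emph{AAAI}, 2017.

\bibitem[Babaioff et~al.(2021)]{bef}
M.~Babaioff, T.~Ezra, and U.~Feige.
Fair-share allocations for agents with arbitrary entitlements.
arXiv:2103.04304, 2021.

\bibitem[Budish(2011)]{budish}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
\emph{Journal of Political Economy}, 119(6):1061--1103, 2011.

\bibitem[Chen et~al.(2026)]{cwz}
Y.~Chen, K.~J. Wong, and X.~Zhang.
Maximin share allocations for two types of items.
arXiv:2610.19099, 2026.

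\bibitem[Cohen et~al.(2026)]{ctgw}
S.~Cohen, N.~Teh, P.~W. Goldberg, and M.~J. Wooldridge.
Epistemic pairwise maximin share: Four agents and beyond.
arXiv:2612.28336, 2026.

\bibitem[Ebadian et~al.(2022)]{eps}
S.~Ebadian, D.~Peters, and N.~Shah.
How to fairly allocate easy and difficult chores.
In \emph{AAMAS}, 2022.

\bibitem[Ezra and Garbuz(2026)]{eg}
T.~Ezra and T.~Garbuz.
Fair share allocations for almost all agents.
arXiv:2609.33234, 2026.

\bibitem[Feige(2022)]{feige}
U.~Feige.
Maximin fair allocations with two item values.
Manuscript, 2022.

\bibitem[Feige et~al.(2021)]{fst}
U.~Feige, A.~Sapir, and L.~Tauber.
A tight negative example for MMS fair allocations.
In \emph{WINE}, 2021.

\bibitem[Fieldhouse(1990)]{fieldhouse}
M.~Fieldhouse.
The duality gap in trim problems.
\emph{SICUP Bulletin}, 5, 1990.

\bibitem[Fox(1966)]{fox}
B.~Fox.
Discrete optimization via marginal analysis.
\emph{Management Science}, 13(3):210--216, 1966.

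\bibitem[Garg et~al.(2025)]{ghs}
J.~Garg, X.~Huang, and E.~Segal-Halevi.
Improved maximin share approximations for chores by bin packing.
In \emph{AAAI}, 2025.

\bibitem[Hsu(2024)]{hsu}
K.~Hsu.
Existence of MMS allocations with mixed manna.
arXiv:2401.07490, 2024.

\bibitem[Kinoshita and Igarashi(2026)]{ki}
H.~Kinoshita and A.~Igarashi.
Maximin shares with lower quotas.
arXiv:2602.08966, 2026.

\bibitem[Kulkarni et~al.(2020)]{kmt}
R.~Kulkarni, R.~Mehta, and S.~Taki.
Indivisible mixed manna: On the computability of MMS + PO allocations.
arXiv:2007.09133, 2020.

\bibitem[Kurokawa et~al.(2018)]{kpw}
D.~Kurokawa, A.~D. Procaccia, and J.~Wang.
Fair enough: Guaranteeing approximate maximin shares.
\emph{Journal of the ACM}, 65(2), 2018.

\bibitem[McCormick et~al.(2001)]{mss}
S.~T. McCormick, S.~R. Smallwood, and F.~C.~R. Spieksma.
A polynomial algorithm for multiprocessor scheduling with two job lengths.
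\emph{Mathematics of Operations Research}, 26(1):31--49, 2001.

\bibitem[Teh(2026)]{teh}
N.~Teh.
Maximin share allocations beyond weakly lexicographic valuations.
arXiv:2610.00159, 2026.

\bibitem[Zhang(2026)]{zhang}
Y.~Zhang.
Exact MMS allocations under personalized bivalued valuations: Goods and chores.
arXiv:2608.15822, 2026.

\end{thebibliography}

\end{document}
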